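\documentclass[11pt,leqno]{article}
\usepackage{a4wide,times,amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Kc}{K^{\mathrm{cyc}}}
\newcommand{\Kcc}{K_\infty}
\newcommand{\MHG}{\mathfrak{M}_H(G)}
\newcommand{\RG}{R\Gamma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
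\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}

\title{Exact algebraic functional equations for dual Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a non-CM elliptic curve over a number field $K$, good ordinary above $p\geq5$, whose dual Selmer group over a strongly admissible $p$-adic Lie extension $\Kcc/K$ lies in $\MHG$. Backhausz and Z\'abr\'adi proved a functional equation for its characteristic element, up to an unknown unit and under an additional hypothesis. We remove that hypothesis and determine the unit. A suitable characteristic element satisfies the functional equation of the conjectural $p$-adic $L$-function at every Artin representation, local constants included, up to an explicit sign. We prove that the sign is $+1$ for a large class of extensions. It includes $K(E[p^\infty])$ whenever $p$ is unramified in $K$ and the mod $p$ representation of $E$ is surjective.
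\end{abstract}

\section{Introduction}

In the noncommutative Iwasawa theory of \cite{CFKSV}, an elliptic curve $E$ and a $p$-adic Lie extension $\Kcc/K$ with group $G$ should give rise to a $p$-adic $L$-function $\mathfrak L_E$ in the $K_1$-group of a localized Iwasawa algebra. This should be a characteristic element of the dual Selmer group $X=X(E/\Kcc)$. The functional equations of the complex $L$-functions prescribe the values of $\mathfrak L_E/\mathfrak L_E^\#$, where $\#$ is induced by $g\mapsto g^{-1}$. So the main conjecture predicts that $\xi/\xi^\#$ takes the same values for some characteristic element $\xi$ of $X$.

Let $E$ be non-CM and good ordinary above $p\geq5$, let $\Kcc/K$ be strongly admissible, and assume $X\in\MHG$. Backhausz and Z\'abr\'adi \cite[Theorems 2.1 and 3.7]{BZ} constructed a pairing on $X$. Under a boundedness hypothesis on the homology of $X$ they deduced that
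\begin{equation}\label{BZeq}
\xi^\#=\xi\,\varepsilon_0\prod_{v\in P_1\cup P_2}\alpha_v ,
\end{equation}
where the $\alpha_v$ are local characteristic elements and $\varepsilon_0\in K_1(\Lambda(G))$ is not specified. This extended Z\'abr\'adi's work \cite{Z1,Z2}. Jha and Ochiai \cite{JO} treated more general motives, and Hao and Lim \cite{HL} big Galois representations over $\Zp^d$-extensions. These are equalities of classes in $K_0$ or of ideals. Accordingly, the comparison with the analytic side in \cite{JO} holds modulo $p$-adic units.

The aim of this paper is to determine the unit. Let $R$ be the set of primes $v\nmid p$ that ramify infinitely in $\Kcc$. For an Artin representation $\rho$ of $G$ put
\begin{equation}\label{gamma}
\gamma(\rho)=w(E,\rho)\prod_{v\mid p}\frac{w_v(\rho^*)}{w_v(\rho)}\prod_{v\in R}\frac{L_v(E,\rho^*,1)}{L_v(E,\rho,1)} ,
\end{equation}
where $w$ and $w_v$ denote global and local root numbers. In the normalization of \cite[\S4.2]{FK}, the conjectured value $\mathfrak L_E(\rho)$ is $L_R(E,\rho,1)/\prod_{v\mid p}w_v(\rho)$ times a factor invariant under $\rho\mapsto\rho^*$. Hence $\gamma(\rho)$ is the predicted value of $\mathfrak L_E/\mathfrak L_E^\#$ (cf.\ \cite[\S4.4]{FK}). The equation to aim for is therefore
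\begin{equation}\label{exact}
(\xi/\xi^\#)(\rho)=\gamma(\rho)\qquad\text{for every Artin representation $\rho$ of $G$.}
\end{equation}

Our first result (Theorem \ref{A}) holds for every strongly admissible extension and does not need the homological hypothesis. It gives a characteristic element satisfying \eqref{exact} up to an explicit sign, which depends only on $\rho$ modulo $p$. Our second result (Theorem \ref{B}) removes the sign for a class of extensions. For each $E/K$, this class contains $K(E[p^\infty])$ for all but finitely many ordinary $p$. We do not remove the sign for every extension. In general we show that \eqref{exact} is equivalent to the $p$-parity conjecture for the twists of $E$ by the orthogonal representations of $G$.

The $p$-parity conjecture is known over $\QQ$ \cite{DD}, for non-CM curves over totally real fields \cite{N3}, and, with twists, for ordinary curves with a $p$-isogeny \cite{CFKS}. Its behaviour under congruences is studied in \cite{Gr,Z2,N2,GJS}. These results do not cover the twists occurring in $K(E[p^\infty])$, so sections \ref{defect}--\ref{vanishing} prove the cases that we need. Section \ref{defect} shows that the failure of parity depends only on the residual representation. It uses Cassels' isogeny argument, following \cite{CFKS} and \cite{N2}. Section \ref{lifts} replaces the given representation by automorphic ones, by the method of Khare and Wintenberger \cite{KW} (see also \cite{FKP}). It then kills their Selmer groups by raising the level, an idea taken from \cite{BD,Zh}. Section \ref{root} shows that the resulting root numbers are $+1$, by the method of Skinner--Urban \cite{SU} and Bella\"iche--Chenevier \cite{BC}. That section, which is needed only for Theorem \ref{B}(ii), uses Arthur's classification \cite{Ar}, whose proof is completed by the preprints \cite{AGI,HD}.

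\subsection{Notation}

As in \cite{BZ}, a Galois extension $\Kcc/K$ is \emph{strongly admissible} if it contains $K(\mu_{p^\infty})$, is unramified almost everywhere, and $G=\Gal(\Kcc/K)$ is a $p$-adic Lie group of dimension at least $2$ without elements of order $p$. Put $H=\Gal(\Kcc/\Kc)$ and $\Gamma=G/H$. Let $\OO$ be the ring of integers of a sufficiently large finite unramified extension of $\Qp$, and let $\Lambda=\OO[[G]]$. Such coefficients are needed for the Gauss sums in \eqref{gamma}. From now on $X$ stands for $\OO\otimes X$.

The category $\MHG$ consists of the finitely generated $\Lambda$-modules $M$ with $M/M(p)$ finitely generated over $\OO[[H]]$. For the Ore set $S^*$ of \cite{CFKSV} we have the exact sequence
\[K_1(\Lambda)\to K_1(\Lambda_{S^*})\xrightarrow{\ \partial\ }K_0(\MHG)\to0 .\]
A characteristic element of $M$ is a preimage of $[M]$. The class of a complex is $\sum(-1)^i[H^i]$.

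Fix $\Qb\cong\mathbb C$. We write $\chi$ for the cyclotomic character (of Hodge--Tate weight $1$), $\omega$ for its reduction, $G_F$ for an absolute Galois group, and $\Fr$ for a geometric Frobenius. Linear duals are denoted by $*$ and Pontryagin duals by $\vee$. Local constants are taken with the standard additive characters and self-dual measures.

Put $\TT=T_pE\otimes\Lambda$, with the Galois action that computes Iwasawa cohomology over $\Kcc$. An Artin representation $\rho$ defines a homomorphism $\Phi_\rho$ from $K_1(\Lambda_{S^*})$ to the multiplicative group of the fraction field of an Iwasawa algebra of $\Gamma$ \cite[\S3]{CFKSV}. We choose between $\rho$ and $\rho^*$ here so that $\TT$ specializes to the cyclotomic deformation of $V_\rho=V_pE\otimes\rho$. Then $\xi(\rho)$ is the value of $\Phi_\rho(\xi)$ at the trivial character, and $\Phi_\rho(\xi^\#)=\Phi_{\rho^*}(\xi)^\#$. For $v\nmid p$ we have
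\[L_v(E,\rho,1)^{-1}=P_v(\rho):=\det(1-\Fr\mid V_\rho^{I_v})\neq0 .\]
Finally, $s(\rho)=\dim H^1_f(K,V_\rho)$. For self-dual irreducible $\rho$, this is the multiplicity of $\rho$ in the rationalized dual Selmer group of $E$ over a finite Galois extension through which $\rho$ factors.

\section{The functional equation and its unit}

\begin{thm}\label{A}
Let $E/K$ be an elliptic curve without complex multiplication, with good ordinary reduction at the primes above $p\geq5$. Let $\Kcc/K$ be strongly admissible and assume $X\in\MHG$. Then $X$ has a characteristic element $\xi$ such that
\[(\xi/\xi^\#)(\rho)=\delta(\rho)\gamma(\rho)\]
for every Artin representation $\rho$ of $G$. Here $\delta$ is a homomorphism from the Grothendieck group of $\Fb$-representations of $G$ to $\{\pm1\}$, evaluated on the reduction of $\rho$. It is determined by the following properties.
\begin{enumerate}[a)]
\item It is trivial on the irreducible $\Fb$-representations that are not self-dual.
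\item $\delta(\tau)=1$ for symplectic Artin representations $\tau$.
\item $\delta(\tau)=(-1)^{s(\tau)}w(E,\tau)$ for orthogonal Artin representations $\tau$.
\end{enumerate}
Some characteristic element satisfies \eqref{exact} if and only if the signs in c) are all $+1$.
\end{thm}

\begin{thm}\label{B}
In the situation of Theorem \ref{A}, assume one of the following.
\begin{enumerate}[(i)]
\item The $G_K$-module $E[p]$ is reducible.
\item There are a number field $L$ unramified at $p$ and elliptic curves $A_1,\dots,A_k$ over $L$, good ordinary above $p$ and with surjective mod $p$ representations, such that $M=L(A_1[p],\dots,A_k[p])$ contains $K(E[p])$ and $M\Kcc/M$ is pro-$p$.
\end{enumerate}
Then $X$ has a characteristic element satisfying the exact functional equation \eqref{exact}.
\end{thm}

Theorem \ref{B} is proved in section \ref{vanishing}. For Theorem \ref{A} we need three lemmas.

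Let $\Sigma$ consist of the primes that divide $p$, are bad for $E$, or ramify in $\Kcc/K$ or in $K/\QQ$. Let $\Sigma'$ be the subset of those not dividing $p$. For $v\mid p$ let $\TT^-_v$ be the quotient of $\TT$ given by the reduction of $E$. Consider the Selmer complexes
\begin{align*}
C'&=\Cone\Big(\RG(G_{K,\Sigma},\TT)\to\bigoplus_{v\mid p}\RG(K_v,\TT_v^-)\Big)[-1],\\
C&=\Cone\Big(C'\to\bigoplus_{v\in\Sigma'}\RG(K_v,\TT)\Big)[-1].
\end{align*}
They are perfect, and Poitou--Tate duality gives $R\!\Hom_\Lambda(C,\Lambda)^\#\cong C'[3]$ \cite[\S\S1.6, 4.1]{FK}.

\begin{lem}\label{complexes}
The cohomology of $C$ and $C'$ lies in $\MHG$, and $[C]=[X]+\sum_{v\in\Sigma'}[H^1(K_v,\TT)]$. If $\partial\zeta=[C]$, then $\partial\zeta^\#=[C']$.
\end{lem}
\begin{proof}
Let $X^\Sigma$ be the dual Selmer group with no condition at $\Sigma'$. For $v\mid p$ let $D_v$ be the $p$-primary torsion of the reduced curve over the residue field of $\Kcc$, and let $G_v\subseteq G$ be the decomposition group. Poitou--Tate duality and the description of the Kummer image in \cite{CG} give exact sequences
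\begin{gather*}
0\to X^\Sigma\to H^2(C)\to\bigoplus_{v\mid p}\Lambda\otimes_{\Zp[[G_v]]}D_v^\vee\to\OO\otimes E(\Kcc)[p^\infty]^\vee\to H^3(C)\to0,\\
H^1(C')\to\bigoplus_{v\in\Sigma'}H^1(K_v,\TT)\to X^\Sigma\to X\to0 .
\end{gather*}
For $v\in\Sigma'$ the groups $H^i(K_v,\TT)$ are induced from finitely generated $\Zp$-modules, and every prime is finitely decomposed in $\Kc$. So, for both complexes, $H^2$ lies in $\MHG$ and $H^3$ is finitely generated over $\Zp$. As $\dim G\geq2$, we get $\Hom(H^2,\Lambda)=0$ and $\Ext^i(H^3,\Lambda)=0$ for $i\leq1$. By duality, neither complex has cohomology in degrees $\leq1$.

The module $E(\Kcc)[p^\infty]^\vee$ has class zero by \cite[Lemma 2.3 and Proposition 2.5]{BZ}, and so has $D_v^\vee$ if it is finite. If $D_v$ is infinite, then $G_v$ surjects onto the Galois group $U$ of the unramified $\Zp$-extension of $K_v$, and $H\cap G_v$ has open image in $U$. Tensoring $0\to\Zp[[U]]\to\Zp[[U]]\to\Zp\to0$ with $D_v^\vee$ and inducing shows again that the class is zero. This proves the formula for $[C]$. Finally, $\partial\zeta^\#=-[R\!\Hom(C,\Lambda)^\#]=[C']$ (cf.\ \cite[Proposition 3.1]{BZ}).
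\end{proof}

\begin{lem}\label{local}
For $v\in\Sigma'$ there are $e_v,\gamma_v\in K_1(\Lambda_{S^*})$ with $\partial e_v=[H^1(K_v,\TT)]$ and $\partial\gamma_v=-[\RG(K_v,\TT)]$, such that
\[e_v(\rho)=\begin{cases}1&v\in R,\\P_v(\rho)&v\notin R,\end{cases}\qquad\qquad
\gamma_v(\rho)=w_v(E,\rho)\frac{P_v(\rho)}{P_v(\rho^*)} .\]
\end{lem}
\begin{proof}
If $v\in R$, the localization of $\Kcc$ at $v$ has $p$-cohomological dimension $0$. So $H^1(K_v,\TT)=0$ and we take $e_v=1$. Otherwise the image of $I_v$ in $G$ is finite of order prime to $p$. Hence $\TT^{I_v}$ is projective and its formation commutes with specialization. The group $H^1(I_v,\TT)^{\Fr=1}$ is dual to the unramified $H^1$ of $E[p^\infty]$ over $\Kcc$, which is zero. Thus $H^1(K_v,\TT)=\TT^{I_v}/(1-\Fr)$, and we let $e_v$ be the class of $1-\Fr$ on $\TT^{I_v}$.

The cone of $1-\Fr^{-1}$ on the perfect complex $\RG(I_v,\TT)$ is $\RG(K_v,\TT)[1]$, which is $S^*$-torsion. So this endomorphism defines $\lambda_v\in K_1(\Lambda_{S^*})$ with $\partial\lambda_v=-[\RG(K_v,\TT)]$. Since $H^1(I_v,V_\rho)$ is dual to $V_{\rho^*}^{I_v}$,
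\[\lambda_v(\rho)=\det(-\Fr\mid V_\rho^{I_v})^{-1}P_v(\rho)/P_v(\rho^*).\]

Deligne's constant is $\varepsilon_0(V_\rho)=w_v(E,\rho)\det(-\Fr\mid V_\rho^{I_v})$. By Kakde's theorem \cite{Ka}, the function $\rho\mapsto\varepsilon_0(V_\rho)$ is given by a unit of the Iwasawa algebra of $G$ over the Witt vectors of $\Fb$. Let $\ell$ be the residue characteristic of $v$. An element of $\Gal(\Qb/\Qp)$ rescales the additive character by some $a\in\mathbb Z_\ell^\times$, and this multiplies $\varepsilon_0(V_\rho)$ by $\det V_\rho(a)$. The image of $\mathbb Z_\ell^\times$ in $G^{\mathrm{ab}}$ is finite. So our function is Galois equivariant over $\Qp(\mu_{\ell^j})$ for some $j$. By the fixed point theorem for group determinants \cite{IV}, applied to the finite quotients of $G$, and by compactness, it is given by a unit $\varepsilon_{0,v}$ of $\Lambda$ once $\mu_{\ell^j}\subset\OO$. Take $\gamma_v=\varepsilon_{0,v}\lambda_v$.
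\end{proof}

\begin{lem}\label{order}
For any characteristic element $\xi$ of $X$, the value $(\xi/\xi^\#)(\tau)$ is $(-1)^{s(\tau)}$ if $\tau$ is orthogonal, and $1$ if $\tau$ is symplectic.
\end{lem}
\begin{proof}
Let $t$ be the logarithm of a generator of $\Gamma$. It is a parameter at the trivial character, and $t^\#=-t$. So the value in question is $(-1)^d$, where $d$ is the order of $\Phi_\tau(\xi)$ at $t=0$.

Specialize $C$ by $\tau$ and complete at $t=0$. The local complexes at $\Sigma'$ become acyclic and the $\Phi_\tau(e_v)$ become units. We obtain a self-dual Selmer complex with torsion cohomology. Its fibre at $t=0$ has cohomology $H^1_f(K,V_\tau)$ in degree $1$, the dual space in degree $2$, and nothing else. Hence its only cohomology is a module $N$ in degree $2$, with $\dim N=d$ and $\dim N[t]=s(\tau)$.

The generalized Cassels--Tate pairing on $N$ is perfect, with values in Laurent series modulo power series. It is skew-Hermitian if the form on $V_\tau$ is alternating, and Hermitian if that form is symmetric \cite[\S10.3]{N1}. Its residue is a nondegenerate bilinear form $b$ for which $t$ is skew-adjoint. Note that $\#$ changes the sign of residues. If $\tau$ is symplectic, $b$ is therefore alternating and $d$ is even. If $\tau$ is orthogonal, $b$ is symmetric. Then $b(tx,y)$ is alternating with kernel $N[t]$, so $d\equiv s(\tau)\pmod2$.
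\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mathcal D$ be the group of functions $\rho\mapsto y(\rho)$ with $y\in K_1(\Lambda)$. It is a profinite abelian quotient of $\Lambda^\times$. We may assume that the residue field $k$ of $\OO$ is a splitting field for the finitely many irreducible $\Fb$-representations $\sigma$ of $G$. Reduction maps $\mathcal D$ onto $\prod_\sigma k^\times$. The kernel $\mathcal D_1$ consists of functions with values in principal units, so it is pro-$p$. Thus $\mathcal D=\mathcal D_1\times\prod_\sigma k^\times$, compatibly with $\#$.

Take any characteristic element $\xi_0$ and put $\zeta=\xi_0\prod e_v$. By Lemmas \ref{complexes} and \ref{local},
\[\partial(\zeta/\zeta^\#)=[C]-[C']=\sum_{v\in\Sigma'}\partial\gamma_v .\]
We have $w_v(E,\rho)=(-1)^{\dim\rho}$ for $v\mid\infty$, and $w_v(E,\rho)=1$ for finite $v\notin\Sigma$. For $v\mid p$ we have $w_v(E,\rho)=w_v(\rho)^2$, so the total contribution of $v$ to \eqref{gamma} is $\det\rho_v(-1)$. The product of all these factors is the value at $\rho$ of an element of $\pm G$. Consequently
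\[(\xi_0/\xi_0^\#)(\rho)=u(\rho)\gamma(\rho)\quad\text{for some }u\in\mathcal D .\]

Since $\gamma(\rho)\gamma(\rho^*)=1$, we have $uu^\#=1$. The component $u_1\in\mathcal D_1$ of $u$ equals $y^\#/y$ for $y=u_1^{-1/2}$. The components at a pair $\sigma\not\cong\sigma^*$ are mutually inverse, so together they also have the form $y^\#/y$. The components at the self-dual $\sigma$ are signs. Hence $u=\delta y^\#/y$ with $y\in K_1(\Lambda)$ and with $\delta$ as in a). Put $\xi=y\xi_0$.

For self-dual $\tau$ we have $\gamma(\tau)=w(E,\tau)$, and this is $1$ when $\tau$ is symplectic \cite[Proposition 2]{Ro}. So b) and c) follow from Lemma \ref{order}. The Brauer lift of a self-dual $\sigma$ is a real valued virtual character. It is therefore an integral combination of orthogonal characters, symplectic characters and characters $\rho+\rho^*$. Thus a)--c) determine $\delta$, and $\delta=1$ if the signs in c) are trivial. Conversely, \eqref{exact} and Lemma \ref{order} force those signs to be trivial.
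\end{proof}

\begin{remark}
The proof contains \eqref{BZeq}, without the homological hypothesis of \cite{BZ}. For $v\in R$ the only cohomology of $\RG(K_v,\TT)$ is $H^2$. This is induced from $T_pE^*$ if $v\in P_1\cup P_2$ and is zero otherwise. For $v\in\Sigma'\setminus R$, local duality gives $\partial e_v^\#=[H^2(K_v,\TT)]$, so $\gamma_ve_v^\#/e_v$ comes from $K_1(\Lambda)$.
\end{remark}

\section{The parity defect is a residual invariant}\label{defect}

Call a representation $V$ of $G_F$ over $\Qb$ \emph{good} if the following hold.
\begin{enumerate}
\item It is unramified almost everywhere and has a nondegenerate invariant alternating pairing into $\Qb(1)$.
\item At each $v\mid p$ it is potentially crystalline and has a stable Lagrangian $V^+_v$ with positive Hodge--Tate weights. We put $V_v^-=V/V_v^+$.
\item All its local Weil--Deligne representations are pure of weight $-1$.
\end{enumerate}
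Then $H^*(F_v,V)=0$ for finite $v\nmid p$. For $v\mid p$ we have $H^0(F_v,V^\pm_v)=0$ and $H^1_f(F_v,V)=H^1(F_v,V_v^+)$.

For $F=\QQ$ let $w(V)=\prod_v\varepsilon_v(V)$, where $\varepsilon_\infty=(-1)^a$ and $a$ is the sum of the Hodge--Tate weights of $V^+$. The factor $\varepsilon_p$ is the value at $-1$ of the determinant of the Weil--Deligne representation of $V^+$. Hence
\begin{equation}\label{w}
w(V)=\det V^+(-1)\prod_{\ell\neq p}\varepsilon_\ell(V).
\end{equation}
In general put $w(V)=w(\Ind_F^\QQ V)$ and $\delta(V)=(-1)^{\dim H^1_f(F,V)}w(V)$. This \emph{defect} is multiplicative in direct sums and invariant under induction. For orthogonal $\tau$, the representation $V_\tau$ is good and $\delta(V_\tau)=\delta(\tau)$.

A representation $B$ over $\Fb$ will be called \emph{symplectic} if it has a nondegenerate invariant alternating pairing into $\Fb(1)$. Its \emph{class} $[B]$ is the vector of multiplicities modulo $2$ of the irreducible symplectic representations in $B$. The class vanishes exactly when $B^{\mathrm{ss}}$ has the form $U\oplus U^*(1)$. So induction is well defined on classes. For good $V$, let $[V]$ be the class of its reduction.

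\begin{pro}\label{cong}
If $V$ is good and $[V]=0$, then $\delta(V)=1$. Hence $\delta(V)$ depends only on $[V]$.
\end{pro}
\begin{proof}
We may assume $F=\QQ$. Work over a large finite extension of $\Qp$ with uniformizer $\varpi$. Write $l$ for length and $h^0$ for the length of $H^0$. Choose a self-dual stable lattice $T$ and a maximal stable isotropic subspace $U\subset T/\varpi$. If the residue field is large enough, $U^\perp/U$ is a sum of distinct irreducible symplectic representations. It is therefore zero. So the preimage $T'\subset T$ of $U$ is self-dual for $\varpi^{-1}$ times the pairing. Put $Q=T/T'\cong U^*(1)$, $A=V/T$ and $A'=V/T'$.

\emph{Step 1.} The natural map $\varphi\colon A'\to A$ and the map $\hat\varphi=\varpi\colon A\to A'$ have kernels $Q$ and $U$. The Bloch--Kato conditions induce dual local conditions on these kernels. The one on $Q$ is the image $\mathcal F_v$ of $H^1_f(\QQ_v,T)$. Put $c_v=l(\mathcal F_v)-h^0(\QQ_v,Q)$. We have
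\[l(\Sel Q)-h^0(Q)=l\big(\Ker(\varphi\mid\Sel A')\big)+h^0(A)-h^0(A'),\]
and likewise for $U$ and $\hat\varphi$. On the divisible parts of the Selmer groups, the kernels of $\varphi$ and $\hat\varphi$ have total length $\dim H^1_f(\QQ,V)$. The quotients by the divisible parts carry perfect alternating pairings, for which $\varphi$ and $\hat\varphi$ are adjoint \cite{Fl}. There the two kernels have even total length. The Greenberg--Wiles formula for $l(\Sel Q)-l(\Sel U)$ now gives
\begin{equation}\label{cassels}
\dim H^1_f(\QQ,V)\equiv\sum_vc_v\pmod2 .
\end{equation}
Write $d_v=\pm1$ for the value of $\det U$ at $-1\in\QQ_v^\times$. Then $\prod_vd_v=1$ and $(-1)^{c_\infty}=d_\infty$. By \eqref{w} and \eqref{cassels} it remains to prove
\[(-1)^{c_\ell}=d_\ell\,\varepsilon_\ell(V)\quad(\ell\neq p),\qquad(-1)^{c_p}=d_p\det V^+(-1).\]

\emph{Step 2.} Let $\ell\neq p$ and $I=I_\ell$. For a finite module $M$ with an action of $\Fr$, let $D(M)$ be the product of the determinants of $-\Fr$ on its composition factors. Let $\Psi$ and $\Psi'$ be the torsion submodules of $H^1(I,T)$ and $H^1(I,T')$. Then $\Psi$ is $A^I$ modulo its divisible part, so
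\[c_\ell=h^0(\QQ_\ell,A)-h^0(\QQ_\ell,A')=l(\Psi^{\Fr=1})-l(\Psi'^{\,\Fr=1}).\]
The duality between $A^I$ and $H^1(I,T)$ gives a perfect $\Fr$-invariant pairing $(x,y)=\tilde x\cup d\tilde y$ on $\Psi$, where tildes denote lifts to $V$. Expanding $d(\tilde x\cup\tilde y)$ shows that it is symmetric. The residual eigenvalues of $\Fr$ other than $\pm1$ occur in inverse pairs. Hence $D(\Psi)=(-1)^{l(\Psi_1)}$, where $\Psi_1$ is the generalized $1$-eigenspace. The form $((\Fr-\Fr^{-1})x,y)$ on $\Psi_1$ is alternating with kernel $\Psi^{\Fr=1}$. The same holds for $\Psi'$, and therefore $(-1)^{c_\ell}=D(\Psi')/D(\Psi)$.

The torsion-free quotients of $H^1(I,T)$ and $H^1(I,T')$ are dual to $T^I$ and $(\varpi^{-1}T')^I$. So the $I$-cohomology sequence of $0\to T'\to T\to Q\to0$ gives
\begin{equation}\label{inertia}
D(Q^I)/D(H^1(I,Q))=D(T^I/\varpi T^I)\,(-1)^{c_\ell}.
\end{equation}
Let $\tilde U$ be a virtual Artin representation of $G_{\QQ_\ell}$ lifting $U$, and let $e=\dim\tilde U^I$. The left side of \eqref{inertia} is multiplicative in $Q$ and can be computed on a lift, where it equals $\ell^{-e}$. Deligne's constants $\varepsilon_0$ are compatible with reduction \cite[\S6]{De}. Hence, modulo $\varpi$,
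\[\varepsilon_\ell(V)\det(-\Fr\mid V^I)=\varepsilon_0(V)\equiv\varepsilon_0(\tilde U)\varepsilon_0(\tilde U^*(1))\equiv d_\ell\,\ell^{-e}.\]
Comparison with \eqref{inertia} proves the formula at $\ell$.

\emph{Step 3.} Now cohomology is that of $G_{\Qp}$. Put $T^+=T\cap V^+$, $T^-=T/T^+$, $A^\pm=V^\pm/T^\pm$ and $Q^+=T^+/T'^+$. The torsion of $H^1(T^-)$ is $H^0(A^-)$, so we have an exact sequence
\[0\to H^1(T^+)\to H^1_f(T)\to H^0(A^-)\xrightarrow{\ \beta\ }H^2(T^+)=H^0(A^-)^\vee .\]
Lift $x\in H^0(A^-)$ to $\tilde x\in V$ and write $d\tilde x=a_x+b_x$, with $a_x$ valued in $T$ and $b_x$ in $V^+$. These are cocycles in $T^-$ and $A^+$ respectively, and $\beta$ is given up to sign by the pairing $a_x\cup b_y$. The sum $a_x\cup b_y+a_y\cup b_x$ is cohomologous to the coboundary $d\tilde x\cup d\tilde y$. So $\beta$ is alternating, and $l(\Ker\beta)\equiv l(H^2(T^+))\pmod2$. The same holds for $T'$.

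The number $c_p$ is the length of the cokernel of $H^1_f(T')\to H^1_f(T)$ minus that of its kernel. The cohomology sequence of $0\to T'^+\to T^+\to Q^+\to0$ now shows that $c_p$ has the parity of the Euler characteristic of $Q^+$, that is, of $\dim Q^+$. On the other hand, $U$ is an extension of $(Q^+)^*(1)$ by the kernel of $T^+/\varpi\to Q^+$. Thus $d_p=(-1)^{\dim Q^+}\det V^+(-1)$, as required.

The last assertion of the proposition follows by applying the first to a direct sum.
\end{proof}

Let $\mathcal K(F)$ be the group of classes of good representations of $G_F$ with trivial defect. These groups are preserved by induction. By Proposition \ref{cong}, every good $V$ with $[V]\in\mathcal K(F)$ has trivial defect.

\section{Automorphic lifts with trivial Selmer groups}\label{lifts}

This section and the next prove the following statement.

\begin{pro}\label{key}
Let $F_0$ be totally real, let $n\equiv3\pmod4$ be prime to $p$, and let $\bar r\colon G_{F_0}\to\GSp_{2n}(\Fb)$ have multiplier $\omega$. Assume that
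\begin{enumerate}[a)]
\item $\bar r$ is a sum of symplectic representations that are irreducible and distinct over $F_0(\mu_p)$;
\item $\bar r$ is not induced from a proper subgroup;
\item its image contains the scalars $\Fp^\times$ and has no quotient of order $p$;
\item at the primes above $p$, its local constituents are characters.
\end{enumerate}
Then $[\bar r]\in\mathcal K(F_0)$.
\end{pro}

Let $\pi$ be a regular algebraic self-dual cuspidal representation of $\GL_{2n}$ over a totally real field. We normalize its Galois representations by $L(V_\ell(\pi),s)=L(\pi,s+\frac12)$. They satisfy local-global compatibility and are pure at all finite places \cite{Ca}, \cite[Theorem 2.1.1]{BGGT}. We write $S_j$ for the $j$-dimensional Steinberg parameter and $\eta$ for the unramified quadratic character.

Choose a prime $\ell_0\neq p$ that splits completely in the field $F_0(\bar r)$ cut out by $\bar r$. By \cite[Theorem 3.1.2]{BGGT} there is a totally real Galois extension $F'/F_0$, linearly disjoint from $F_0(\bar r)$, over which $\bar r$ is the reduction of $V_p(\pi_0)$ for an ordinary $\pi_0$. We can take $\pi_0$ to be an unramified twist of the Steinberg representation above $\ell_0$. For this one requires the point on the Dwork family to have negative valuation there, as in the proof of \cite[Theorem 5.2]{NT}. After a solvable base change we may also assume that $\bar r|_{G_{F'}}$ is locally trivial above $p$ and above the primes where $\bar r$ ramifies.

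Let $F''$ be a CM field containing $F'$ and linearly disjoint from $F_0(\bar r)$ over $F_0$, chosen so that it is not contained in $(F'')^+(\mu_p)$. By c), some element acting as a scalar has $\omega\neq1$. Together with a)--c), $p\geq 5$ and $p\nmid 2n$, this gives the residual hypotheses of Allen, Newton and Thorne \cite{ANT} for $\bar r\otimes\omega^{-n}$ over $F''$. We use two of their results. Both concern conjugate self-dual ordinary lifts, unramified almost everywhere, whose semisimplification at a fixed prime above $\ell_0$ is that of a Steinberg parameter.
\begin{enumerate}[(I)]
\item Every such semisimple lift of regular algebraic weight is automorphic \cite[Theorem 1.1]{ANT}.
\item The ring of such deformations, of variable weight and unramified outside a fixed finite set, is finite over the Iwasawa algebra of weights \cite[Theorem 6.2]{ANT}. Here we choose $F''$ solvable over $F'$, such that the primes of this set are split over $(F'')^+$ and $\bar r$ is trivial at them.
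\end{enumerate}

\begin{lem}\label{solomon}
It suffices to prove $[\bar r|_{G_F}]\in\mathcal K(F)$ for the intermediate fields $F$ such that $\Gal(F'/F)$ is solvable of order prime to $p$.
\end{lem}
\begin{proof}
This is Solomon's induction argument. Let $\Delta=\Gal(F'/F_0)$. Let $J$ be the $\mathbb Z$-span of the permutation characters induced from solvable subgroups of order prime to $p$, viewed as functions on the $p$-regular elements. By Mackey's formula $J$ is closed under multiplication.

Let $g$ be $p$-regular, let $Z$ be the odd part of $\langle g\rangle$, and let $P$ be a Sylow $2$-subgroup of $N_\Delta(Z)$. The number of fixed points of $g$ on $\Delta/ZP$ is congruent modulo $2$ to $[N_\Delta(Z):ZP]$, so it is odd. Taking sums and products, we find $f\in J$ with only odd values $f_1,\dots,f_j$. The identity $\prod(f-f_i)=0$ shows that $J$ contains an odd constant. So $[\bar r]$ is a sum of classes $[\Ind_F^{F_0}(\bar r|_{G_F})]$.
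\end{proof}

Fix such a field $F$. Choose a prime $v_0\mid\ell_0$ of $F$, and a prime $v_1\nmid p\ell_0$ at which $\bar r$ is unramified with $\bar r(\Fr)=-1$. A \emph{deformation problem} consists of a finite set $\Sigma$, containing $v_0$, $v_1$, the primes above $p$ and the ramified primes, together with local lifting rings $\RR_v$ for $v\in\Sigma$ as follows. All lifts take values in $\GSp_{2n}$ and have multiplier $\chi$. We enlarge the coefficient field freely. Put $d=\dim\Sp_{2n}$.

For $v\nmid p$, the ring $\RR_v$ corresponds to a nonempty union of components of the generic fibre of the lifting ring. It is equidimensional of dimension $1+d$ \cite[\S3.3]{BG}. At $v_0$ and $v_1$ we take the components through lifts of type $S_{2n}$ and $\eta S_{2n}$ respectively. At the ramified primes lifts exist because the local image has order prime to $p$.

For $v\mid p$ the local image also has order prime to $p$. By d), there is a crystalline lift $\bigoplus_{j=1}^n(\psi_j\oplus\chi\psi_j^{-1})$. We may assume that the labelled Hodge--Tate weights $a_{\iota,j}$ of $\psi_j$ satisfy
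\begin{equation}\label{weights}
a_{\iota,n}\geq3,\qquad a_{\iota,j}-a_{\iota,j+1}\geq2,\qquad a_{\iota,1}-a_{\iota,2}\neq a_{\iota,2}-a_{\iota,3}.
\end{equation}
Let $\II_v$ be the power series ring, in $n[F_v:\Qp]$ variables, that parametrizes twists of the $\psi_j|_{I_v}$ by characters of $\OO_{F_v}^\times$ trivial on roots of unity. As in \cite{Ge}, consider lifts over $\II_v$ together with a stable self-dual full flag, on whose first $n$ graded pieces inertia acts by the universal characters. At our lift, $H^2$ with coefficients in the Borel subalgebra vanishes. So the generic fibre is smooth there, of dimension $d+[F_v:\Qp](n^2+n)$. Let $\RR_v$ be the image of that component after forgetting the flag. Its generic fibre has the same dimension, since the flag is unique when the $2n$ characters are distinct.

Let $\II=\widehat\bigotimes_v\II_v$, and let $\RR$ be the global deformation ring, an $\II$-algebra. It exists because $H^0(F,\mathfrak{sp}_{2n})=0$ by a). Call a point of $\operatorname{Spec}\RR[1/p]$ \emph{classical} if its inertial characters are algebraic and satisfy \eqref{weights}.

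\begin{lem}\label{finite}
Each irreducible component of $\operatorname{Spec}\RR$ is finite and surjective over $\operatorname{Spec}\II$. The classical points are dense. Each of them is a good representation $V_p(\pi)$, with $\pi$ unramified above $p$, of type $S_{2n}$ at $v_0$ and of type $\eta S_{2n}$ at $v_1$.
\end{lem}
\begin{proof}
The scalar with $\omega\neq1$ gives $H^0(F,\mathfrak{sp}_{2n}^*(1))=0$. Complex conjugations have $n^2$-dimensional invariants in $\mathfrak{sp}_{2n}$. The presentation of the framed global ring over the local rings \cite[\S4.2]{BG} therefore shows that every component has dimension at least $1+n[F:\QQ]=\dim\II$.

Observe that a representation with an invariant symplectic similitude form is semisimple if its constituents, or those of its reduction, are the constituents of $\bar r$. Indeed, an isotropic subrepresentation would produce a repeated constituent. Now let $\mathfrak p$ be a prime of $\RR$ above the maximal ideal of $\II$. By (II), the deformation over $\RR/\mathfrak p$ is constant on $G_{F''}$. So it has finite image, and its characteristic polynomials are those of $\bar r$. It is then semisimple over the fraction field, so the group algebra acts through its image under $\bar r$, which is a product of matrix algebras. Such a deformation is trivial. Thus $\mathfrak p$ is maximal and $\RR$ is finite over $\II$.

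This gives the first assertion and the density. Classical points are automorphic by (I) and solvable descent \cite[Lemma 2.2.2]{BGGT}. They are crystalline because of the gaps in \eqref{weights}. Purity forces maximal monodromy at $v_0$ and $v_1$.
\end{proof}

\begin{lem}\label{image}
Let $\pi$ be regular algebraic, self-dual and cuspidal, of type $S_{2n}$ at $v_0$, with weights not in arithmetic progression. For $\ell\neq\ell_0$, the image of $G_F$ on $V_\ell(\pi)$ lies in $\GSp_{2n}$ and contains a conjugate of an open subgroup of $\GSp_{2n}(\mathbb Z_\ell)$.
\end{lem}
\begin{proof}
The representation is semisimple, and it is indecomposable on every open subgroup of the decomposition group at $v_0$. So the Lie algebra $\mathfrak h$ of the image acts irreducibly, and the invariant form is alternating. Also $\mathfrak h$ contains a regular nilpotent element. By Dynkin's classification, its derived algebra $\mathfrak h'$ spans either $\mathfrak{sp}_{2n}$ or a principal $\mathfrak{sl}_2$. The weights exclude the latter.

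Hence $\mathfrak h'$ is simple over $\QQ_\ell$, of type $C_n$. The logarithm of a power of a Frobenius at $v_0$ is regular semisimple, and its adjoint action has eigenvalues in $\mathbb Z\log N(v_0)$. So $\mathfrak h'$ is quasi-split, and is therefore $\mathfrak{sp}_{2n}$ of a finite extension of $\QQ_\ell$. The cyclotomic multiplier supplies the scalars.
\end{proof}

For a deformation $V$ with its flags and for $M=V(j)$, let $\Sel(M)$ be the kernel of
\[H^1(G_{F,\Sigma},M)\to\bigoplus_{v\mid p}H^1(F_v,V_v^-(j)).\]
Let $\Sel_0(M)$ be the subspace of classes that vanish at the other primes of $\Sigma$. At classical points, $\Sel(V)=H^1_f(F,V)$.

\begin{pro}\label{kill}
Some deformation problem has a classical point $V$ with $\Sel(V)=\Sel(V(-1))=0$.
\end{pro}
\begin{proof}
Let $Y$ be a reduced component of some $\operatorname{Spec}\RR[1/p]$. We work on the open set where the $2n$ inertial characters at each $v\mid p$ differ from each other and from $\chi^{-1},1,\chi,\chi^2$. There the flags vary algebraically. For $|j|\leq1$, the groups $\Sel(V(j))$ and $\Sel_0(V(j))$ are computed by the fibres of perfect Selmer complexes. In particular $\dim\Sel(V(j))$ is upper semicontinuous. Let $s_j(Y)$ be its generic value.

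Choose the problem and $Y$ so that $(s_{-1},s_0)$ is lexicographically minimal. By Lemma \ref{finite} it suffices to show that this pair is zero. Suppose not. Put $m=2$ if $s_{-1}>0$, and $m=1$ otherwise. Let $M=V(1-m)$ and $M'=M^*(1)$.

\emph{Step 1.} Choose a classical point $r_0$ at which $Y$ is \'etale over $\II$ and the cohomology of the Selmer complexes is locally free. By purity, $H^0(F_v,M')=0$ for $v\in\Sigma$ prime to $p$. The Greenberg--Wiles formula gives $\dim\Sel_0(M')=\dim\Sel(M)>0$.

Lift a small $m$-dimensional polydisc in weight space to a family $r_t$ in $Y$ through $r_0$. Choose families of cocycles $c_t$ and $c_t'$ giving classes in $\Sel(M_t)$ and $\Sel_0(M_t')$ that are nonzero at $t=0$. The derivatives of $r_t$ at $0$ are cocycles $b_1,\dots,b_m$ with values in $\mathfrak{sp}_{2n}$. Their classes are independent, because a deformation determines its inertial characters.

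\emph{Step 2.} By Lemma \ref{image} there is $g\in G_{F,\Sigma}$ with the following properties: $z=\chi(g)$ has infinite order, $r_0(g)$ has distinct eigenvalues, and the powers of $z$ among them are exactly $z^{1-m},\dots,z^m$. Let $e_j$ be the projector onto the $z^j$-eigenline. We claim that we can also arrange
\begin{equation}\label{generic}
c_0(g)\notin(g-1)M_0,\qquad c_0'(g)\notin(g-1)M_0',\qquad\det\big(\operatorname{tr}(e_jb_k(g))\big)_{1\leq j,k\leq m}\neq0 .
\end{equation}
By Lazard's comparison theorem and Whitehead's lemma, $H^1$ of the image of $r_0$ vanishes on the irreducible modules $M_0$, $M_0'$ and $\mathfrak{sp}_{2n}$. So $c_0$, $c_0'$ and $(b_1,\dots,b_m)$ restrict to homomorphisms on $\Ker r_0$ whose images span $M_0$, $M_0'$ and $\mathfrak{sp}_{2n}^m$. Replace $g$ by $hg$ with $h\in\Ker r_0$. Each condition in \eqref{generic} becomes the nonvanishing of a nonzero polynomial function on the joint image of these homomorphisms. That image is a finite free $\Zp$-module, so the three conditions can be met together.

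The last condition says that the eigenvalues of $r_t(g)$ near $z,\dots,z^m$ have nonzero Jacobian at $t=0$. Choose a prime $q\notin\Sigma$ with an arithmetic Frobenius very close to $g$, and from now on let $z=N(q)$. By the implicit function theorem there is a small $t_1$ such that this Frobenius has the eigenvalues $z^{1-m},\dots,z^m$ on $r_{t_1}$. By continuity, all its eigenvalues are distinct, and no other one equals $z^j$ with $|j|\leq m+2$. Moreover, $c_{t_1}$ and $c'_{t_1}$ span the one-dimensional unramified cohomology groups of $M_{t_1}$ and $M'_{t_1}$ at $q$.

\emph{Step 3.} Consider lifts at $q$ with unipotent inertia, given by a Frobenius and a monodromy operator $N$. Those with $N$ in a fixed nilpotent orbit form a smooth variety of dimension $d$. So the closure of the lifts of type $S_{2m}\oplus(\text{unramified})$ is a union of components. Letting $N$ tend to $0$ shows that it contains $r_{t_1}$. Add $q$ to $\Sigma$ with this local condition, and let $Y'$ be a component of the new problem through $r_{t_1}$.

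At $r_{t_1}$, reciprocity with $c'_{t_1}$ shows that every class in the new group $\Sel(M)$ is unramified at $q$. So this group still has dimension $s_{1-m}(Y)$. On a Zariski neighbourhood of $r_{t_1}$ in $Y'$, the local representation $M$ at $q$ has a quotient $M_q$ with Frobenius eigenvalues $1,z^{-1},\dots,z^{2-2m}$. Its $1$-eigenline is killed by $N$, so $\dim H^0(F_q,M_q)=1$ throughout. Add $\RG(F_q,M_q)$ to the local terms of the Selmer complex of $M$. The first cohomology of a fibre then has dimension
\[1+\dim\Ker\big(\Sel(M)\to H^1(F_q,M_q)\big).\]
At $r_{t_1}$ this equals $s_{1-m}(Y)$, because $c_{t_1}$ has nonzero image. At nearby classical points, purity forces the type $S_{2m}\oplus(\text{unramified})$. There $H^1(F_q,M)=0$, and the dimension is $1+\dim\Sel(M)$. Semicontinuity gives $s_{1-m}(Y')<s_{1-m}(Y)$.

If $m=1$, then $z^2$ is not an eigenvalue of Frobenius on $r_{t_1}$, so all of $H^1(F_q,V_{t_1}(-1))$ is unramified. Adding $q$ thus leaves $\Sel(V_{t_1}(-1))=0$ unchanged, and $s_{-1}(Y')=0$. In both cases we have contradicted minimality.
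\end{proof}

\section{The root number of the lift}\label{root}

\begin{pro}\label{sign}
If $V=V_p(\pi)$ is as in Proposition \ref{kill}, then $\varepsilon(\frac12,\pi)=1$.
\end{pro}

Since $H^1_f(F,V)=0$, this gives $\delta(V)=1$. By Lemma \ref{solomon}, it completes the proof of Proposition \ref{key}.

As $2n+3\equiv1\pmod8$, there is a group $\mathbf G=\SO_{2n+3}$ over $F$ that is compact at infinity and split at all finite places. We use Arthur's multiplicity formula for $\mathbf G$, proved by Ta\"ibi \cite{Ta}, in the following form. Consider a parameter $\psi=\pi'\boxplus\sigma$. Here $\pi'$ is cuspidal of symplectic type on $\GL_{2n}$. The summand $\sigma$ is either cuspidal on $\mathrm{PGL}_2$ or is $[2]$, the two-dimensional representation of Arthur's $\SL_2$. A member $\Pi_v$ of a local packet has a sign $\langle\Pi_v\rangle$, namely the value of its character on the element that acts by $-1$ on $\sigma$ and by $1$ on $\pi'$. A member $\bigotimes\Pi_v$ contributes to the automorphic spectrum if and only if
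\begin{equation}\label{mult}
\prod_v\langle\Pi_v\rangle=\begin{cases}\varepsilon(\frac12,\pi')&\text{if }\sigma=[2],\\1&\text{if $\sigma$ is cuspidal.}\end{cases}
\end{equation}
At a real place the packet is a single finite-dimensional representation. In both cases its sign depends only on the position of the weight of $\sigma$ among the weights of $\psi$, because Adams--Johnson characters are restrictions of discrete series characters \cite[\S3]{Ta}. Below, $\sigma$ always has the smallest weight. If $\sigma$ is cuspidal and unramified at a finite $v$, then $\langle\Pi_v\rangle=1$, since our element lies in the identity component of the local centralizer.

\begin{proof}[Proof of Proposition \ref{sign}]
\emph{Step 1. A nontempered representation.} The representation $\pi$ is of symplectic type, since its parameter at $v_0$ is $S_{2n}$. Let $\psi=\pi\boxplus[2]$. At a finite $v$, let $\pi_v^0$ be the tempered representation of $\SO_{2n+1}(F_v)$ with parameter $\pi_v$ and trivial character. The packet of $\psi$ contains the Langlands quotient $J_v$ of $|\cdot|^{1/2}\rtimes\pi_v^0$, with sign $1$ \cite[Proposition 7.4.1]{Ar}.

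At $v_1$ it also has a member of sign $-1$. Let $\Pi^\pm$ be the two discrete series with parameter $\eta S_{2n}\oplus S_2$, labelled by their signs. By M\oe glin's description of cuspidal supports (see \cite{Xu}), $\Pi^+$ has Iwahori fixed vectors and $\Pi^-$ has none. Let $\Theta^\pm$ be the sums of the members of the packet of $\psi$ of sign $\pm1$, and let $\Theta$ be the character of $|\cdot|^{1/2}\rtimes\pi^0_{v_1}$. The trivial representation of $\mathrm{PGL}_2$ is a principal series minus the Steinberg representation. So the stable and endoscopic character identities \cite[Theorem 2.2.1]{Ar} read
\[\Theta^+-\Theta^-=\Theta-(\Pi^++\Pi^-),\qquad\Theta^++\Theta^-=\Theta-(\Pi^+-\Pi^-).\]
Thus $\Theta^-=\Pi^-$. Take $\Pi_v=J_v$ for finite $v\neq v_1$, and choose $\Pi_{v_1}\in\{J_{v_1},\Pi^-\}$ so that \eqref{mult} holds. Then $\Pi$ is automorphic, with Galois representation $V\oplus1\oplus\chi$.

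\emph{Step 2. A family through $\Pi$.} For $v\mid p$, the spherical representation $\Pi_v$ is a direct summand of the unitary induction of $n$ unramified characters and the trivial representation of $\SO_3$. The characters may be permuted and inverted at will. Since $V$ is ordinary, we can therefore choose a refinement of $\Pi_v$ whose first $n$ normalized Hecke eigenvalues are units.

Let $v\in\Sigma$ be prime to $p$, with $\Pi_v=J_v$. The normalized Jacquet module of $J_v$ along $\GL_1\times\SO_{2n+1}$ contains $|\cdot|^{-1/2}\otimes\pi_v^0$. At a small level with Iwahori factorization, let $u_v$ be the Hecke operator of a uniformizer $\varpi_v\in\GL_1$. Scale it so that a constituent $\mu\otimes\ast$ of the Jacquet module gives the eigenvalue $\mu(\varpi_v)|\varpi_v|^{1/2}$. Then $u_v$ has the eigenvalue $1$ on $J_v$. If $\Pi_{v_1}=\Pi^-$, we instead include the idempotent of its Bernstein component in the tame level.

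These data define a point $x$ on the eigenvariety of $\mathbf G$ \cite{Lo}, formed with the $u_v$ among the Hecke operators. Locally, every component of the eigenvariety is finite and surjective over weight space. Points of algebraic weight and small slope are classical. Move the weight of $x$ along the sum of the positive roots, and normalize a curve above this line. We obtain a smooth affinoid curve $Z$ through $x$ and classical points $y\in Z$ tending to $x$, whose weights become arbitrarily regular. Their Arthur parameters $\psi_y$ are trivial on $\SL_2$, so the associated automorphic representations $\Pi_y$ are tempered. Let $W_y$ be their Galois representations. After passing to a finite cover of $Z$, the $W_y$ are interpolated by a sum $\mathcal W$ of generically absolutely irreducible representations of $G_{F,\Sigma}$ (cf.\ \cite[\S7]{BC}).

For $y$ near $x$, the first $n$ normalized eigenvalues at each $v\mid p$ remain units. By weak admissibility, $W_y|_{G_{F_v}}$ then has a stable filtration with $n$ characters at the bottom, their Tate duals at the top, and a two-dimensional piece in the middle (cf.\ \cite{Ge}). On inertia the characters are given by the weight. Flag varieties are proper, so $\mathcal W$ has such a filtration too. At $x$, its three parts have the constituents of $V_v^+$, of $1\oplus\chi$ and of $V_v^-$. These three sets are disjoint.

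\emph{Step 3. The family is reducible.} Let $\mathcal V$ be the summand of $\mathcal W$ whose reduction at $x$ contains $V$. Suppose its rank exceeds $2n$. By Ribet's lattice argument, it has a stable lattice over the local ring at $x$ whose reduction has socle $V$. This reduction contains a nonsplit extension of some $\theta\in\{1,\chi\}$ by $V$. For $v\mid p$, project the lattice to the top part of the filtration and reduce at $x$. This extends $V\to V_v^-$ to a $G_{F_v}$-map on the whole reduction. So the extension gives a nonzero class in $\Sel(V\otimes\theta^{-1})$, a contradiction.

Hence $W_y=V_y\oplus\sigma_y$, where $V_y$ is irreducible and tends to $V$, and $\sigma_y$ is two-dimensional with traces tending to those of $1\oplus\chi$.

\emph{Step 4. The parameter $\psi_y$ is endoscopic.} For $y$ near $x$, the representation $V_y$ is Tate self-dual and ordinary, lifts $\bar r$, and has types $S_{2n}$ and $\eta S_{2n}$ at $v_0$ and $v_1$. By (I) and descent, $V_y=V_p(\pi')$ for some $\pi'$, and Lemma \ref{image} applies to $\pi'$.

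Suppose that $\psi_y$ is cuspidal on $\GL_{2n+2}$. By a theorem of Patrikis and Taylor \cite[Theorem 1.7]{PT}, $V_\ell(\psi_y)$ is irreducible for a set of primes $\ell$ of positive density. Take such an $\ell\neq\ell_0$. On the algebraic monodromy group of $V_\ell(\psi_y)\oplus V_\ell(\pi')$, the characteristic polynomial of the second summand divides that of the first. This group has a connected normal subgroup mapping isogenously onto $\Sp(V_\ell(\pi'))$. That subgroup must act on $V_\ell(\psi_y)$ nontrivially and isotypically. This is impossible, since for $n\geq3$ no nontrivial irreducible representation of $\Sp_{2n}$ has dimension dividing $2n+2$.

So $\psi_y$ is not cuspidal. Its summands have even dimension and $V_y$ is irreducible. Hence $\psi_y=\pi'\boxplus\sigma$ with $\sigma$ cuspidal and $V_p(\sigma)=\sigma_y$.

\emph{Step 5. Local signs.} We show that $\langle\Pi_{y,v}\rangle=\langle\Pi_v\rangle$ for all $v$ when $y$ is near $x$. The two cases of \eqref{mult} then give $\varepsilon(\frac12,\pi)=1$. There is nothing to prove at finite $v\notin\Sigma$. At $v\mid p$, the representation $\sigma_y$ accounts for the middle piece of the filtration. In particular it has the smallest weights, which settles the real places.

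Let $v\mid p$. Then $\sigma_y$ is semistable. Its two Frobenius slopes stay within a bounded distance of its two Hodge slopes, whose difference tends to infinity. So it has no monodromy, $\sigma_v$ is unramified, and both signs are $1$.

Let $v\in\Sigma$ be prime to $p$, with $\Pi_v=J_v$. Fix a Frobenius lift corresponding to $\varpi_v$. Parameters are compatible with cuspidal supports, so $u_v(y)$ is an eigenvalue of this lift on $W_y$. It is $p$-adically close to $1$. By Casselman's criterion for temperedness, it has weight at most $-1$.

Grade $V_y$ by the weights of the limits at $x$ of the Frobenius eigenvalues. The powers of the monodromy operator give isomorphisms between opposite graded pieces at $x$, hence also at $y$. So this grading splits the monodromy filtration of $V_y$, and by purity it is the grading by weights. Thus the eigenvalues on $V_y$ that are close to $1$ have weight $0$.

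It follows that $u_v(y)$ is an eigenvalue on $\sigma_y$, close to $1$ and different from $1$. Inertia acts unipotently on $\sigma_y$, since inertial types are constant in the family. If the monodromy of $\sigma_y$ were nonzero, its eigenvalues would be exactly $\pm(1,N(v)^{-1})$. So $\sigma_v$ is unramified, and both signs are $1$.

Finally, suppose $\Pi_{v_1}=\Pi^-$. Then $\Pi_{y,v_1}$ has no Iwahori fixed vector. Its parameter is $\eta S_{2n}\oplus\sigma_{v_1}$, where $\sigma_{v_1}$ is unramified or equal to $S_2$. All members of these packets other than $\Pi^-$ have Iwahori fixed vectors. So $\Pi_{y,v_1}=\Pi^-$, and both signs are $-1$.
\end{proof}

\section{The vanishing of the sign}\label{vanishing}

\begin{pro}\label{criterion}
Let $B$ be a symplectic representation of $G_\QQ$ over $\Fb$. Assume that it is irreducible over $\QQ(\mu_p)$, that its image contains the scalars $\Fp^\times$, and that its local constituents at $p$ are characters. Then $[B]\in\mathcal K(\QQ)$.
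\end{pro}
\begin{proof}
We prove the same statement over every field $F_0$ obtained from $\QQ$ by a tower of cyclic extensions of degree $p$. We use induction on the order of the image.

Suppose the image has a quotient $\Gal(F_1/F_0)$ of order $p$. Over $F_1(\mu_p)$, the representation $B$ is irreducible or is a sum of $p$ distinct irreducibles. The abelian group $\Gal(F_1(\mu_p)/F_0)$ permutes these transitively, so each is stable under $G_{F_1}$. Their number is odd, so one of them, and hence each, is symplectic. They satisfy the hypotheses over $F_1$. We conclude by induction, since $[B]=[\Ind_{F_1}^{F_0}B]$.

Now suppose there is no such quotient. Choose $j\geq1$ so that $n=j+\frac12\dim B$ is prime to $p$ and congruent to $3$ modulo $4$. By Hilbert irreducibility and weak approximation there are elliptic curves $E_1,\dots,E_j$ over $\QQ$ with the following properties. Each is good ordinary at $p$ and has surjective mod $p$ representation. Each $E_i[p]$ has nontrivial unipotent inertia at a prime where $F_0$, $B$ and the other $E_{i'}[p]$ are unramified. Put $\bar r=B\oplus\bigoplus_iE_i[p]$.

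For each $i$, the image of $\bar r$ has a normal subgroup $\SL_2(\Fp)$ acting only on $E_i[p]$. So the image is the fibre product, over the multiplier, of the images on the summands. This gives a), c) and d) of Proposition \ref{key}.

For b), suppose that the image permutes transitively the summands of a nontrivial direct sum decomposition. A transvection has order $p\geq5$, so it cannot permute them nontrivially. Hence the first normal subgroup $\SL_2(\Fp)$ preserves every summand, and by normality it acts nontrivially on each. But it has only one nontrivial constituent, a contradiction.

Thus $[\bar r]\in\mathcal K(F_0)$. The representation $V_pE_i$ has trivial defect over $\QQ$ by \cite{DD}. It has the same class as $\Ind_{F_0}^\QQ V_pE_i$, so its defect over $F_0$ is trivial too. Hence $[E_i[p]]\in\mathcal K(F_0)$, and $[B]\in\mathcal K(F_0)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
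By Theorem \ref{A} we must show that $\delta(V_\tau)=1$ for every orthogonal $\tau$. In case (i) we have $[V_\tau]=0$, and Proposition \ref{cong} applies (cf.\ \cite{CFKS}).

Consider case (ii). After adding conjugate curves we may assume that $M/\QQ$ is Galois. We may also take $L$ to be the maximal subfield of $M$ unramified at $p$. The representations $A_i[p]$ remain surjective, because a normal subgroup of $\GL_2(\Fp)$ containing the image of inertia at $p$ is the whole group. A normal pro-$p$ subgroup acts trivially on irreducible $\Fb$-representations. So all constituents of the reduction of $\Ind_K^\QQ V_\tau$ factor through $\Gal(M/\QQ)$. It suffices to check that Proposition \ref{criterion} applies to every irreducible symplectic representation $B$ of this group.

Discard repetitions among the $A_i[p]$. If two of the remaining ones were twists of each other by a quadratic character, their inertial characters $\{\omega,1\}$ would force it to be unramified above $p$. It would then be trivial by the choice of $L$. By Goursat's lemma (see \cite[\S6]{Se}) and the perfectness of $\SL_2(\Fp)$, we obtain
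\[\Gal(M/L)=\{(g_i)\in\GL_2(\Fp)^k:\det g_1=\dots=\det g_k\}.\]
The irreducible representations of this group are uniquely of the form $\omega^j\otimes\bigotimes_i\mathrm{Sym}^{m_i}A_i[p]$, with $0\leq m_i<p$ and $j\in\mathbb Z/(p-1)$. Conjugation by $G_\QQ$ permutes the $A_i[p]$. So $j$ and $\sum m_i$ are the same for all constituents of $B|_{G_L}$.

Twisting by a nontrivial power of $\omega$ changes $j$. Hence $B$ is irreducible over $\QQ(\mu_p)$. The isomorphism $B\cong B^*(1)$ gives $2j+\sum m_i\equiv1\pmod{p-1}$. So the scalar $(\lambda,\dots,\lambda)$ acts on $B$ as $\lambda$. Finally, $\omega$ is faithful on the tame inertia group at $p$ in $\Gal(M/\QQ)$. The decomposition group is therefore abelian modulo wild inertia, and the local constituents of $B$ are characters.
\end{proof}

\section{Examples}

Keep the hypotheses of Theorem \ref{A}. Suppose that $p$ is unramified in $K$ and that the mod $p$ representation of $E$ is surjective. By Serre's theorem \cite{Se}, this excludes only finitely many $p$ for a given $E/K$. Taking $L=K$ and $A_1=E$ in Theorem \ref{B}, we obtain \eqref{exact} over $K(E[p^\infty])$. We also obtain it over every strongly admissible extension that is pro-$p$ over $K(\mu_p)$, such as a false Tate curve extension. If $A/K$ is a second curve, good ordinary above $p$ and with surjective mod $p$ representation, then adding $A_2=A$ gives \eqref{exact} over $K(A[p^\infty])$.

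For a semistable curve $E/\QQ$ and $p\geq7$, the mod $p$ representation is reducible or surjective \cite[\S5]{Se}. So at every good ordinary $p\geq7$, the condition $X\in\MHG$ alone implies the exact functional equation over $\QQ(E[p^\infty])$.

\end{document}
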